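\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\I}{\mathbf I}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\sub}[1]{\medskip\noindent{\bf #1}}

\title{Heavy Tails in Multi-Server Queues\\ with Arbitrary Stationary Input}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\noindent{\bf Abstract.}
We study the stationary waiting time in the FCFS queue with $s$ servers,
assuming only that the input is stationary and ergodic. At every level $x$,
its tail is bounded from both sides by one explicit functional of the input.
This functional is the expected excess over $s\pm\eps$ of the infinite-server
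occupancy, averaged over a single window of length proportional to $x$.
The constants depend on $s$ and $\eps$ alone. Moment conditions and a rule for
merging independent streams follow. We then prove exact asymptotics whenever
the rescaled input, given an overloaded window, converges to a finite
perturbation of its mean flow and the expected excess is regularly varying.
Applications are made to Poisson cluster input and to service times with
Gaussian dependence.

\medskip\noindent{\bf Keywords:} $G/G/s$ queue, stationary ergodic input,
infinite-server queue, heavy tails, long-range dependence, regular variation.}

\section{Introduction}

In the single-server queue the stationary waiting time $W$ is a supremum of
partial sums, whether or not the summands are independent \cite{Loynes}.
For the $GI/GI/1$ queue with mean interarrival time $a$, mean service time
$b<a$ and service time tail $\overline B$, this leads to the equivalence
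\[
\P\{W>x\}\sim\frac{\overline B_I(x)}{a-b},\qquad
\overline B_I(x)=\min\Bigl(1,\int_x^\infty\overline B(y)\,dy\Bigr),
\]
valid when $B_I$ is subexponential \cite{Pakes,Ver}. The same representation
underlies the moment conditions and tail asymptotics for dependent input
in \cite{ASS,DR,MS}.

No such representation is known for the $s$-server queue of Kiefer and
Wolfowitz \cite{KW}, and its heavy-tailed theory has been built for independent
input. Let $k$ be the integer part of the load $\rho=b/a$. Whitt \cite{Whitt}
conjectured that the tail of $W$ is governed by the $(s-k)$th power of
$\overline B_I$. Foss and Korshunov found the exact asymptotics for $s=2$,
$\rho\ne1$, in \cite{FK06}. In \cite{FK12} they showed, for any $s$ and
non-integer $\rho$, that $\P\{W>x\}$ is of order $(\overline B_I(x))^{s-k}$
if $B_I$ is long-tailed and of dominated variation. Sharp moment conditions
for non-integer $\rho$ are in \cite{SV,FK12}. Blanchet and Murthy \cite{BM}
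found the order of the tail for $s=2$, $\rho=1$, and Weibull service times
are treated on a finite horizon in \cite{BBRZ}.

The upper bounds of \cite{FK06,FK12} rely on the independence of the service
times. For non-renewal arrivals, Wolff \cite{Wolff} showed that extra
conditions are needed for finite moments and gave sufficient ones in the
regenerative case. We know of no general result that determines the tail for
$s\ge2$ when big service times come in groups or arrivals have long memory.
The aim of this paper is to find the feature of the input that decides the
tail, with no independence assumption at all.

Customer $n$ arrives at time $t_n$ and has service time $\sigma_n>0$, where
$\dots\le t_0\le0<t_1\le\dots$; batches are allowed. The marked point process
$\{(t_n,\sigma_n)\}$ is stationary and ergodic, has finite positive intensity,
and satisfies
\[
\rho\equiv\E\sum_{n:\,0<t_n\le1}\sigma_n<s.
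\]
There are $s$ identical servers and the discipline is first-come-first-served.
We consider the minimal stationary regime, that is, the monotone limit of
queues started empty in the remote past \cite{Loynes,BB}. Let $V(t)$ be the
virtual waiting time, the smallest of the $s$ workloads at time $t$, and put
$V=V(0)$. The waiting time $W$ of a typical customer is related to $V$ in
Section \ref{sec.comments}.

Now feed the same input to infinitely many servers. The number of busy
servers, its average over a window of length $x$, and the expected excess of
this average over a capacity $c$ are
\[
X(t)=\sum_n\I\{t_n\le t<t_n+\sigma_n\},\qquad
\Lambda_x(t)=\frac1x\int_t^{t+x}X(u)\,du,\qquad
\Psi(c,x)=\E(\Lambda_x-c)^+,
\]
where $\Lambda_x=\Lambda_x(0)$. The variable $\Lambda_x$ has mean $\rho$ and is
a plain sum over customers. It involves no recursion and no supremum.
Our main result is the following.

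\begin{Theorem}\label{th.main}
For every stationary ergodic input with $\rho<s$, every $\eps\in(0,s)$ and
every $x>0$,
\[
\frac1{2s}\,\Psi\Bigl(s+\eps,\frac{sx}{\eps}\Bigr)\ \le\ \P\{V>x\}\ \le\
\frac4\eps\,\Psi\Bigl(s-\eps,\frac xK\Bigr),
\qquad K=K(s,\eps)=\frac{2s}\eps\Bigl(1+\frac2\eps\Bigr)^s .
\]
\end{Theorem}

The two halves are Theorem \ref{th.lower} (Section \ref{sec.lower}) and
Theorem \ref{th.upper} (Section \ref{sec.upper}). The upper bound is the harder
one, because a long wait need not be close in time to any overload of $X$.
A long service that once started late also ends late, and may then delay other
long services, and so on. We control this by a potential built from the lags
of customers behind their infinite-server schedule. Lags behind an ideal
schedule are a standard device for recurrent real-time tasks, see e.g.\
\cite{DA}; the potential appears to be new.

\begin{Corollary}\label{cor.mom}
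Let $p>0$ and $J(c)=\int_1^\infty x^{p-1}\Psi(c,x)\,dx$. If $J(c)<\infty$ for
some $c<s$, then $\E V^p<\infty$. If $\E V^p<\infty$, then $J(c)<\infty$ for
all $c>s$.
\end{Corollary}

Say that the input has {\it exponent} $\kappa$, a non-decreasing function from
$\mathbf R$ to $[0,\infty]$, if $\log\Psi(c,x)/\log x\to-\kappa(c)$ as
$x\to\infty$ at every continuity point $c$ of $\kappa$.

\begin{Corollary}\label{cor.merge}
{\rm(i)} If the input has an exponent $\kappa$ which is continuous at $s$, then
$\log\P\{V>x\}/\log x\to-\kappa(s)$.

{\rm(ii)} If the input is the superposition of two independent streams with
exponents $\kappa_1$ and $\kappa_2$, then it has exponent
$\kappa(c)=\inf_{c_1+c_2=c}(\kappa_1(c_1)+\kappa_2(c_2))$.
\end{Corollary}

Knapsack problems of this kind are known for fluid queues with on-off or
$M/G/\infty$ input \cite{ZBM,BZ}. Here the queue has $s$ servers and each stream
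may have any internal dependence.

For exact asymptotics we need a notion of limit that remembers the order of big
customers who arrive close together. Put $S_0=0$ and $S_n-S_{n-1}=\sigma_n$.
The {\it graph} of the input is
\[
G=\{(t,S_n):\ t_n\le t\le t_{n+1},\ n\in\mathbf Z\}.
\]
More generally, a {\it profile} is a closed set of points $(t,y)$, totally
ordered by the coordinatewise order, whose projection on the time axis is an
interval. Its {\it gaps} are the bounded maximal open intervals of heights $y$
that it misses. Each gap occurs at a single time and stands for a customer;
the remaining work is fluid. With infinitely many servers, fluid is served on
arrival, and a gap of length $g$ at time $t$ is served at unit rate during
$[t,t+g]$.

Let $\cG$ be the set of profiles over the whole time axis on which
$y/t\to\rho$ as $|t|\to\infty$. By the ergodic theorem, $G\in\cG$ a.s.
We write $H_m\to H$ in $\cG$ if, for some $\eps_m\to0$, each point $z$ of either
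set is within $\eps_m(1+|z|)$ of the other set. This is convergence in a
separable metric, namely the Hausdorff distance between the images under
$z\mapsto(z/(1+|z|),\log(1+|z|))$. Let $\cG_0\subset\cG$ consist of the profiles
on which $y-\rho t$ has finite limits as $t\to\infty$ and as $t\to-\infty$.

For $H\in\cG_0$, let $\Lambda^H(t)$ be the work served during $[t,t+1]$ by
infinitely many servers. Let $V^H(t)$ be the virtual waiting time with $s$
servers, defined by approximating $H$ with ordinary inputs
(Lemma \ref{lem.cont}). Finally, let $\P_x$ be the probability measure with
density $(\Lambda_x-c)^+/\Psi(c,x)$ with respect to $\P$. We write $|A|$ for the
Lebesgue measure of $A\subset\mathbf R$.

\begin{Theorem}\label{th.exact}
Let $c\in(\rho,s)$ and let $\Psi(c,\cdot)$ be regularly varying with index
$-\gamma$. Suppose that, as $x\to\infty$, the law of $G/x$ under $\P_x$ converges
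weakly in $\cG$ to the law of a random profile $H\in\cG_0$. Then, for any
$M>K(s,s-c)+2$ and with $0/0=0$,
\[
\lim_{x\to\infty}\frac{\P\{V>x\}}{\Psi(c,x)}
=M^\gamma\,\E\,\frac{|\{t:V^H(t)>M\}|}{\int(\Lambda^H(t)-c)^+\,dt}<\infty .
\]
The limit is positive if $\Psi(c,x)=O(\Psi(c',x))$ for some $c'>s$.
\end{Theorem}

The hypotheses concern the input only. The profile $H$ plays the part of the
tail process of a regularly varying time series \cite{BS}, and the ratio is
modelled on formulae for the extremal index, see \cite{PS}.

Our first application is to Poisson cluster input, a common model of traffic
with long memory \cite{FGMS}. At the points of a Poisson process of rate
$\lambda$, independent copies of a cluster $\cC$ are started. A cluster is a
finite sequence of customers, the first of whom arrives at the starting time.
Their number has finite mean, and their arrival and service times have an
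arbitrary joint law. We identify $\cC$ with its graph, a compact profile
starting at the origin, and write $\|\cC\|$ for its last arrival time plus its
total work. Assume the following.

(a) The tail $\overline F(x)=\P\{\|\cC\|>x\}$ is regularly varying with index
$-\alpha<-1$. Given $\|\cC\|>x$, the profile $\cC/x$ converges in law, in the
Hausdorff metric, to some $\cC^*$.

(b) With infinitely many servers, a cluster receives at most $pt+p_0$ units of
service in any interval of length $t>0$. Here $p\in(0,\infty]$ and
$p_0<\infty$ are constants; $p=\infty$ imposes nothing.

\noindent Let $\nu$ be the measure whose restriction to $\{\|C\|>\delta\}$ is
$\delta^{-\alpha}\P\{\delta\cC^*\in\cdot\}$ for every $\delta>0$.

\begin{Theorem}\label{th.cluster}
Assume {\rm(a)} and {\rm(b)}. Let $l\ge1$ be an integer with $(l-1)p<s-\rho$,
where $0\cdot\infty=0$. Suppose that, with positive probability, $\cC^*$ receives
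more than $(s-\rho)/l$ units of service from infinitely many servers in some
open interval of unit length. Then
\[
\P\{V>x\}\sim\frac{(\lambda x\overline F(x))^l}{l!}
\int\I\{V^{H(u,C)}(0)>1\}\prod_{i=1}^l du_i\,\nu(dC_i),
\]
where $H(u,C)$ is the superposition of fluid at rate $\rho$ and of the profiles
$C_1,\dots,C_l$ started at times $u_1,\dots,u_l\in\mathbf R$. The integral is
finite and positive.
\end{Theorem}

For example, a cluster may be a batch of $p$ customers with a common regularly
varying service time. It may also be a session with a regularly varying number
of customers, who arrive at unit spacing and have service time $p$. In both
cases the theorem applies with $l=\lceil(s-\rho)/p\rceil$, unless $(s-\rho)/p$
is an integer. Batches of size one give the $M/GI/s$ model of \cite{Whitt}.

In the second application the interarrival times are positive and i.i.d.\ with
mean $a$. Independently of them, $\sigma_n=\varphi(\zeta_n)$, where $\varphi$ is
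positive and non-decreasing and $\{\zeta_n\}$ is a stationary Gaussian sequence
with standard marginals. Its correlations satisfy $r(n)=O(n^{-\beta})$ for some
$\beta\in(0,1)$, so long memory is allowed. For a finite set $A$ of integers,
let $q(A)$ be the least variance of a convex combination of $\zeta_n$, $n\in A$.
Let $q_m\in[1/m,1]$ be the supremum of $q(A)$ over sets of $m$ elements.

\begin{Theorem}\label{th.gauss}
Let $\overline B(x)=x^{-\alpha+o(1)}$ with $\alpha>1$, and let
$k<\rho<k+1\le s$. Then $\P\{V>x\}=x^{-\gamma+o(1)}$, where
\[
\gamma=\min\Bigl\{\sum_{j=1}^l\Bigl(\frac{\alpha}{q_{m_j}}-1\Bigr):\
l\ge1,\ m_j\ge1,\ m_1+\dots+m_l=s-k\Bigr\}.
\]
\end{Theorem}

For independent service times $q_m=1/m$ and $\gamma=(s-k)(\alpha-1)$, in
agreement with \cite{FK12}. If $s-k=2$ and $r_*=\sup_{n\ge1}r(n)$, then
$\gamma=\min(2\alpha-2,\,2\alpha/(1+r_*)-1)$. So correlations up to
$1/(2\alpha-1)$ leave the index unchanged, and larger ones lower it continuously
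towards the single-server value $\alpha-1$.

Section \ref{sec.prelim} collects deterministic facts about the queue.
Theorem \ref{th.main} is proved in Sections \ref{sec.lower} and \ref{sec.upper},
and its corollaries in Section \ref{sec.cor}. Sections \ref{sec.exact},
\ref{sec.cluster} and \ref{sec.gauss} contain the proofs of Theorems
\ref{th.exact}, \ref{th.cluster} and \ref{th.gauss}. In Section
\ref{sec.comments} we discuss the typical customer, and the critical inputs for
which our bounds do not match.

\section{Preliminaries}\label{sec.prelim}

Denote by $w_n$ the waiting time of customer $n$, by $Y(t)\le s$ the number of
busy servers, and by $U(t)$ the largest workload. All processes are
right-continuous. A {\it full period} is a maximal interval $[u,v)$ on which
$Y=s$. A non-empty waiting interval $[t_n,t_n+w_n)$ lies in one full period.

The {\it release time} of a server is the current time plus its workload.
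An arrival adds its service time to the smallest release time, and the passage
of time to $t$ replaces each release time $z_j$ by $\max(z_j,t)$. On ordered
vectors, both maps are monotone and do not increase distances in the maximum
norm.

\sub{\ref{sec.prelim}.1. Workloads under nearly linear input.}
Fix $c\in(\rho,s)$ and put $\theta=\min(1/8,(c-\rho)/(2s+1))$. Call an input
{\it $\eta$-regular at time $t$} if, for every $u\le t$, the oscillation of
$y-\rho t'$ over the points $(t',y)$ of its graph with $t'\in[u,t]$ is at most
$\omega(u)\equiv\eta+\theta(t-u)$.

\begin{Lemma}\label{lem.regular}
If the input is $\eta$-regular at time $t$, then $U(t)\le4\eta$.
\end{Lemma}

\begin{proof}
It suffices to treat a queue started empty at a finite time. For $t_n\le t$ we
have $\sigma_n\le\omega(t_n)$, and we show by induction that
$w_n\le3\omega(t_n)$.

Let $w_n>0$ and let $u\le t_n$ be the start of the full period in which $n$
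waits. At most $s$ customers who arrived before $u$ are present at $u$. For such
a customer $j$, the induction hypothesis gives $u-t_j\le4\omega(t_j)$. Hence
$\omega(t_j)\le\omega(u)+4\theta\omega(t_j)$, and
$\sigma_j\le\omega(t_j)\le2\omega(u)$. On $[u,t_n+w_n)$ all servers work on
customers preceding $n$, so
\[
s(t_n+w_n-u)\le\rho(t_n-u)+(2s+1)\omega(u)\le s(t_n-u)+(2s+1)\omega(t_n).
\]
This completes the induction. Thus customer $n$ leaves by time
$t_n+4\omega(t_n)\le t+4\eta$.
\end{proof}

An input with graph in $\cG$ is $\eta$-regular at $t$ for some finite $\eta$.
In particular, the workloads in the minimal stationary regime are finite.

\sub{\ref{sec.prelim}.2. A stretch of small customers.}
Let $P$ be the part of the graph of an input between two of its points, the
second being $(t,y)$. Let $z$ and $z'$ be the ordered vectors of release times
at these two points. Put $g(u)=\sum_j(u-z_j)^+$ and define
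$\phi=\phi(z,P)\ge z_1$ by
\[
g(\phi)=\max_{(t',y')\in P}\bigl(g(t')+y-y'\bigr).
\]
The slope of $g$ beyond $z_1$ is at least one. Hence $\phi\ge t$, and the same
formula defines a continuous function of $z$ and of a compact profile $P$.

\begin{Lemma}\label{lem.small}
If all service times in $P$ are at most $\delta$, then
$|z'_j-\max(z_j,\phi)|\le(s+1)\delta$ for all $j$.
\end{Lemma}

\begin{proof}
Every customer of $P$ starts service by time $z_1'$, and $z_1'\ge t$. Therefore
\[
\max(z_j,z_1')\le z_j'\le\max(z_j,z_1'+\delta),
\]
and it remains to compare $z_1'$ with $\phi$.

The work $y-y'$ arriving after a point $(t',y')$ is done during
$[t',z_1'+\delta]$. The capacity available to $P$ in this interval is
$g(z_1'+\delta)-g(t')$. Hence $\phi\le z_1'+\delta$.

If $z_1'=t$, then $z_1'\le\phi$. Otherwise, let $t'\le t$ be the first time of
$P$ such that all servers are busy on $[t',z_1')$, and let $(t',y')$ be the
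lowest point of $P$ over $t'$. The capacity $g(z_1')-g(t')$ is used up by the
customers after this point and by at most $s$ earlier customers of $P$.
So $g(z_1')\le g(\phi)+s\delta$, and $z_1'\le\phi+s\delta$.
\end{proof}

\sub{\ref{sec.prelim}.3. The queue driven by a profile.}

\begin{Lemma}\label{lem.cont}
Let the graphs $H_m\in\cG$ of some inputs converge to $H\in\cG_0$. Let $V^m$,
$U^m$ and $\Lambda^m$ be the processes $V$, $U$ and $\Lambda_1$ of these inputs.

{\rm(i)} There is $T_0=T_0(H)$ such that, for each $T'$ and all large $m$, we
have $U^m(t)\le1$ and $\Lambda^m(t)\le c$ whenever $T_0\le|t|\le T'$.

{\rm(ii)} For all but countably many $t$, $\Lambda^m(t)\to\Lambda^H(t)$.
The convergence is bounded on compact sets.

{\rm(iii)} If $H$ has a single point over $t$, then $V^m(t)$ converges to a
finite limit $V^H(t)$ which depends on $H$ and $t$ only.
\end{Lemma}

Every $H\in\cG_0$ is such a limit, as one sees by cutting its fluid into small
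customers.

\begin{proof}
(i) Fix $\eta>0$. On $H$ the function $y-\rho t$ is bounded and has limits at
$\pm\infty$. So, for some $T_0$ and all $|t|\ge T_0-2$, its oscillation over any
$[u,t]$ is at most $(\eta+\theta(t-u))/2$. For $|t|\le T'+1$, passing from $H$
to $H_m$ moves the points over $[u,t]$ by $O(\eps_m(1+t-u))$ and the right
end-point by $o(1)$. Hence, for large $m$, the $m$th input is $\eta$-regular at
all $t$ with $T_0-1\le|t|\le T'+1$, and there
\begin{equation}\label{U.small}
U^m(t)\le4\eta
\end{equation}
by Lemma \ref{lem.regular}. The infinite-server system holds no more work than
the queue. Thus $\Lambda^m(t)\le4s\eta+\rho+\eta+\theta$ for
$T_0\le|t|\le T'$, and (i) follows if $\eta$ is small.

(ii) Let $(t,y_-)$ be the last point of $H$ of height at most $y$. Infinitely
many servers serve the work at height $y$ at time $\pi_H(y)=t+y-y_-$, so
$\Lambda^H(t)=|\{y:\pi_H(y)\in[t,t+1]\}|$. We have $\pi_{H_m}(y)\to\pi_H(y)$
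unless $y$ is an end of a gap or the height of a horizontal segment of $H$,
and such $y$ are countably many. For each $R$ the sets
$\{y:|\pi_{H_m}(y)|\le R\}$ are bounded uniformly in large $m$, by the
convergence in $\cG$. This gives (ii).

(iii) By \eqref{U.small}, for a remote $u<t$ and large $m$, emptying the queue
at time $u$ changes $V^m(t)$ by at most $4\eta$. So it suffices to prove
convergence for queues started empty at a fixed time $u$ over which $H$ has a
single point.

The gaps of $H$ between $u$ and $t$ have summable lengths
$g_1\ge g_2\ge\cdots$. We can therefore choose $N$ and $\delta$ such that
$(N+1)\delta<\eta$ and all gaps but the first $N$ are shorter than $\delta$.
These $N$ gaps cut the part of $H$ over $[u,t]$ into $N+1$ compact pieces.
For large $m$, the graph $H_m$ has $N$ gaps converging to them. The pieces
between converge to the pieces of $H$ and contain no gap longer than $\delta$.

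On each piece $P$ of $H_m$, replace the true evolution by
$z\mapsto(\max(z_j,\phi(z,P)))_{j\le s}$. By Lemma \ref{lem.small} and
non-expansiveness, the final vector changes by at most $(s+1)\eta$. The modified
vector converges as $m\to\infty$, by the continuity of $\phi$. Since $\eta$ is
arbitrary, the true vector converges too. Interlacing two approximating
sequences shows that the limit depends on $H$ only.
\end{proof}

\section{General input: a lower bound}\label{sec.lower}

\begin{Theorem}\label{th.lower}
For all $x,h>0$ we have $\Psi(s+sx/h,\,h)\le2s\,\P\{V>x\}$.
\end{Theorem}

The lower bound in Theorem \ref{th.main} is the case $h=sx/\eps$.

\begin{proof}
Put $y_n=(w_n-x)^+$, $m_n=\min(\sigma_n,y_n)$ and
$Z(t)=\sum_n\I\{t_n\le t<t_n+m_n\}$. Then
\[
[t_n,t_n+\sigma_n]\subseteq[t_n,t_n+m_n]\cup[t_n+y_n,t_n+y_n+\sigma_n].
\]
The last interval, shifted by $\min(w_n,x)$, is the actual service interval of
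customer $n$. The shift takes its part in $[0,h]$ into $[0,h+x]$. Summing over
$n$, we get
\[
\int_0^hX\,dt\le\int_0^hZ\,dt+\int_0^{h+x}Y\,dt\le\int_0^hZ\,dt+s(h+x).
\]
Hence, by Campbell's formula,
\begin{equation}\label{Psi.Z}
\Psi(s+sx/h,h)\le\E Z(0)=\E\sum_{0<t_n\le1}m_n .
\end{equation}

Since $\E Y(0)=\rho<s$, we have $\P\{V=0\}>0$. By ergodicity, the components
$[u,v)$ of the set $\{t:V(t)>x\}$ are a.s.\ bounded. If $m_n>0$, then
$[t_n,t_n+y_n)$ lies in one of them. The first $m_n$ units of the service of $n$
then take place in $[u+x,\,v+x+(v-u)]$, an interval of length $2(v-u)$. Therefore
$\sum_{t_n\in[u,v)}m_n\le2s(v-u)$, and the ergodic theorem yields
\begin{equation}\label{m.V}
\E\sum_{0<t_n\le1}m_n\le2s\,\P\{V>x\}.
\end{equation}
Together with \eqref{Psi.Z}, this proves the theorem.
\end{proof}

\section{General input: an upper bound}\label{sec.upper}

\begin{Theorem}\label{th.upper}
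For all $h>0$ and $\eps\in(0,s)$ we have
$\P\{V>Kh\}\le\frac4\eps\Psi(s-\eps,h)$.
\end{Theorem}

We derive this from a deterministic inequality, which is used again in Section
\ref{sec.exact}. Put $e(t)=(\Lambda_h(t)-s+\eps)^+$.

\sub{\ref{sec.upper}.1. A sample-path inequality.}

\begin{Lemma}\label{lem.path}
If an initially empty queue receives finitely many customers, then
\[
|\{t:V(t)>Kh\}|\le\frac4\eps\int_{-\infty}^\infty e(t)\,dt .
\]
\end{Lemma}

\begin{proof}
Define the {\it lag} of customer $n$ by
\[
\ell_n(t)=\min(\sigma_n,(t-t_n)^+)-\min(\sigma_n,(t-t_n-w_n)^+).
\]
It is continuous, lies in $[0,w_n]$, and can increase only while $n$ waits.
The total lag $D=\sum_n\ell_n$ satisfies $D(v)-D(u)=\int_u^v(X-Y)\,dt$.
By Fubini's theorem, $\int_u^vX\,dt\le\int_{u-h}^v\Lambda_h(t)\,dt$.
So, for a full period $[u,v)$,
\begin{equation}\label{D.drift}
D(v)\le D(u)+sh-\eps(v-u)+\int_{u-h}^ve(t)\,dt .
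\end{equation}

The term $sh$ could accumulate over many short full periods. To remove it, put
\[
C_0=0,\qquad g_j=\frac2\eps(C_j+sh),\qquad C_{j+1}=C_j+g_j .
\]
Then $C_j+sh=sh(1+2/\eps)^j$ and $h\le g_0\le\dots\le g_s=Kh$.
Let $D_i(t)$ be the sum of the $i$ largest lags, missing lags being counted as
zeros, and define
\[
\Theta(t)=\max_{0\le j\le s}\bigl(C_j+D_{s-j}(t)\bigr).
\]
This function equals $C_s$ before the first arrival and after the last
departure. It does not increase between full periods. At the start $u$ of a full
period, only customers in service can have positive lags. Hence
\begin{equation}\label{D.Theta}
D(u)=D_s(u)\le\Theta(u).
\end{equation}
Take a full period $[u,v)$ and an index $j$ at which the maximum in $\Theta(v)$
is attained. Call the period {\it long} if $v-u\ge g_j$, and {\it short}
otherwise.

For a long period, $C_j+sh\le\eps(v-u)/2$. By \eqref{D.drift} and
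\eqref{D.Theta},
\begin{equation}\label{Theta.long}
\Theta(v)\le C_j+D(v)\le\Theta(u)-\frac\eps2(v-u)+\int_{u-h}^ve(t)\,dt .
\end{equation}

For a short period, we claim that $\Theta(v)\le\Theta(u)$. This is clear if
$j=s$. If $j<s$, then $C_j+D_{s-j}(v)\ge C_{j+1}+D_{s-j-1}(v)$. So each of the
$s-j$ largest lags at time $v$ is at least $g_j>v-u$. A customer who waited in
this period has lag at most $v-u$. Thus the owners of these $s-j$ lags did not
wait in it, and their lags did not increase. Therefore
$D_{s-j}(v)\le D_{s-j}(u)$, which proves the claim.

Long periods have length at least $h$, so their extensions $[u-h,v)$ cover each
point at most twice. Adding up the increments of $\Theta$ and using
\eqref{Theta.long}, we obtain
\[
\frac\eps2\sum_{\text{long periods}}(v-u)\le2\int_{-\infty}^\infty e(t)\,dt .
\]
If $V(t)>Kh$, then $t$ lies in a full period of length greater than $g_s$, and
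every such period is long.
\end{proof}

\begin{Remark}
The order of service was used only in the last sentence. Under any non-idling
non-preemptive discipline, the same bound holds for the total length of the full
periods longer than $Kh$.
\end{Remark}

\sub{\ref{sec.upper}.2. Proof of Theorem \ref{th.upper}.}
Apply Lemma \ref{lem.path} to the customers arriving in $(0,T]$, and mark the
corresponding processes by a prime. For $t\in[0,T]$, the variables $V'(t)$ and
$X'(t)$ have the laws of their counterparts at time $0$ in systems started empty
at $-t$. These counterparts increase to $V$ and $X(0)$ as $t\to\infty$. Hence,
as $T\to\infty$,
\[
\frac1T\int_0^T\P\{V'(t)>Kh\}\,dt\to\P\{V>Kh\},
\]
and
\[
\E\int_T^\infty e'\,dt\le\E\int_T^\infty X'\,dt
=\rho T-\int_0^T\E X'(t)\,dt=o(T).
\]
Also $e'\le e$, and $e'$ vanishes before $-h$. So
$\E\int_{-\infty}^Te'\,dt\le(T+h)\Psi(s-\eps,h)$. It remains to divide by $T$
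and let $T\to\infty$.\qed

\section{General input: moments and tail exponents}\label{sec.cor}

Corollary \ref{cor.mom} follows on integrating the bounds of Theorem
\ref{th.main} against $px^{p-1}$. For Corollary \ref{cor.merge}(i), let
$\eps\downarrow0$ along values for which $s\pm\eps$ are continuity points of
$\kappa$.

\begin{proof}[Proof of Corollary \ref{cor.merge}{\rm(ii)}]
We drop $x$ from the notation and write $\Lambda=\Lambda^{(1)}+\Lambda^{(2)}$.
An exponent vanishes below the load of its stream, so $\kappa_i(0)=0$ and we may
assume $c>0$. Let $c$ be a continuity point of $\kappa$ and let $\eta>0$.

If $c_1+c_2\ge c$, then
\[
\Psi_1(c_1)\P\{\Lambda^{(2)}>c_2\}\le\Psi(c),\qquad
\Psi_2(c_2)\le|c-c_2|\,\P\{\Lambda^{(2)}>c_2\}+\Psi(c).
\]
Hence $\Psi_1(c_1)\Psi_2(c_2)=O(\Psi(c))$. Any pair with sum $c+\eta$ can be
decreased to a pair of continuity points with sum at least $c$. Therefore
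$\liminf\log\Psi(c)/\log x\ge-\kappa(c+\eta)$.

In the other direction, $\Psi(c)\le\Psi_1(c)+\Psi_2(c)+c\,\P\{\Lambda>c\}$, and
\[
\P\{\Lambda>c\}\le\sum_{0\le j\le c/\eta}
\P\{\Lambda^{(1)}\ge j\eta\}\,\P\{\Lambda^{(2)}\ge c-(j+1)\eta\}.
\]
Here $\P\{\Lambda^{(i)}\ge y\}\le\Psi_i(y-\eta)/\eta$, and
$\limsup\log\Psi_i(y-\eta)/\log x\le-\kappa_i(y-2\eta)$.
Since also $\kappa_i\ge\kappa$, we get
$\limsup\log\Psi(c)/\log x\le-\kappa(c-5\eta)$. Now let $\eta\downarrow0$.
\end{proof}

\section{General input: exact asymptotics}\label{sec.exact}

We prove Theorem \ref{th.exact} by cutting time into blocks and charging the long
waits in a block to the overload in the same block. Put $\eps=s-c$. Measure time
and work in units of $x$, so that the input has graph $G/x$. Let $\widehat V$ and
$\widehat U$ be the rescaled processes, and put $e(t)=(\Lambda_x(tx)-c)^+$.
Fix a continuous function $f$ with values in $[0,1]$ which vanishes on $[0,K+2]$.

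\sub{\ref{sec.exact}.1. Blocks.}
Call a time $t$ {\it active} if $\widehat U(t)>1$ or $e(t)>0$. Fix $T\ge2$.
The {\it blocks} are the components of the open $T$-neighbourhood of the set of
active times. Both $e$ and $f(\widehat V)$ vanish at inactive times.

\begin{Lemma}\label{lem.block}
For a bounded block $J$, we have
$\int_Jf(\widehat V)\,dt\le\frac4\eps\int_Je\,dt$. If the left side is positive,
then $\int_Je\,dt\ge\eps/4$.
\end{Lemma}

\begin{proof}
Write $J=(u-1,v+1)$. The times $u$ and $v$ are inactive, and all active times of
$J$ lie between them. Feed an empty queue with the customers arriving in
$(u,v]$ only. Since $\widehat U(u)\le1$, its virtual waiting time on $[u,v]$ is at
least $\widehat V-1$. Since $\widehat U(v)\le1$, these customers leave the
infinite-server system by time $v+1$. So their excess function is at most $e$ and
vanishes outside $J$. Lemma \ref{lem.path} with $h=1$ gives
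\[
|\{t\in J:\widehat V(t)>K+1\}|\le\frac4\eps\int_Je\,dt .
\]
This proves the first assertion. For the second, note that $\widehat V(t)>K+2$
implies $\widehat V>K+1$ on $[t,t+1]$.
\end{proof}

If the origin lies in a bounded block $J$, put
\[
Q_T=\frac{\int_Jf(\widehat V)\,dt}{\max(\int_Je\,dt,\ \eps/4)},
\]
and put $Q_T=0$ otherwise. This is a function of $G/x$. By Lemma \ref{lem.block},
\begin{equation}\label{Q.bounds}
0\le Q_T\le4/\eps,\qquad Q_T\int_Je\,dt=\int_Jf(\widehat V)\,dt .
\end{equation}

\sub{\ref{sec.exact}.2. Proof of Theorem \ref{th.exact}.}
Take a sequence $x_m\to\infty$. By Skorokhod's representation, there are random
graphs $H_m$, distributed as $G/x_m$ under $\P_{x_m}$, such that $H_m\to H$ a.s.
The origin is active for each $H_m$.

Suppose that $T_0=T_0(H)<T$. By Lemma \ref{lem.cont}(i), for large $m$ no time
with $T_0\le|t|\le3T$ is active. So the block containing the origin is bounded,
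and its active times are exactly those in $(-T_0,T_0)$. By Lemma
\ref{lem.cont}(ii), (iii) and bounded convergence,
\begin{equation}\label{Q.conv}
Q_T(H_m)\to Q(H)\equiv\frac{\int f(V^H(t))\,dt}{\int(\Lambda^H(t)-c)^+dt}.
\end{equation}
We have dropped the maximum from the denominator. This is legitimate because, by
Lemma \ref{lem.block}, the denominator is at least $\eps/4$ whenever the numerator
is positive. Note also that $Q(H)\le4/\eps$.

Let $T$ be so large that $\P\{T_0<T\}>0$. Then, for $x=x_m$ with $m$ large, a
bounded block exists with positive $\P_x$-probability, hence with positive
$\P$-probability. By ergodicity, all blocks are then $\P$-a.s.\ bounded.

For a non-negative process $g$ that is stationary jointly with the blocks and
vanishes outside them, Fubini's theorem gives
$\E g(0)=\E[\,|J|^{-1}\int_Jg\,dt\,]$. Here $J$ is the block containing the
origin, and the bracket is zero if there is none. Apply this to $f(\widehat V)$,
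and to $e$ multiplied by the ratio $Q_T$ of the current block. By
\eqref{Q.bounds},
\[
\E f(V/x)=\E[e(0)Q_T]=\Psi(c,x)\,\E Q_T(H_m),\qquad x=x_m .
\]
From \eqref{Q.bounds} and \eqref{Q.conv},
\[
\limsup_{m\to\infty}\Bigl|\frac{\E f(V/x_m)}{\Psi(c,x_m)}-\E Q(H)\Bigr|
\le\frac4\eps\,\P\{T_0\ge T\}.
\]
Letting $T\to\infty$, we find that $\E f(V/x)/\Psi(c,x)\to\int f\,d\mu$, where
$\mu$ is the finite measure on $(K+2,\infty)$ given by
\[
\mu(A)=\E\,\frac{|\{t:V^H(t)\in A\}|}{\int(\Lambda^H(t)-c)^+dt}.
\]
Hence $\P\{V>Mx\}/\Psi(c,x)\to\mu(M,\infty)$ whenever $M>K+2$ is not an atom of
$\mu$. By regular variation, $\P\{V>x\}/\Psi(c,x)\to M^\gamma\mu(M,\infty)$.
The left side does not involve $M$, so by right-continuity the formula holds for
all $M>K+2$. The assertion on positivity follows from the lower bound in Theorem
\ref{th.main}.\qed

\section{Poisson cluster input: exact asymptotics}\label{sec.cluster}

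Put $R=x\overline F(x)$. Let $\Pi$ be the image of the measure
$(\lambda^l/l!)\prod_i du_i\,\nu(dC_i)$ under $(u,C)\mapsto H(u,C)$.
The superposition is formed as follows. Extend each compact profile horizontally
in both directions, add the heights over each time, and shift the result
vertically to pass through the origin. For almost all $u$, no two components jump
at the same time and none jumps at $0$. The result is then a profile in $\cG_0$.

\begin{Lemma}\label{lem.cluster}
For any $c>\rho+(l-1)p$ and any bounded continuous function $\psi$ on $\cG$,
\[
R^{-l}\,\E\bigl[(\Lambda_x-c)^+\psi(G/x)\bigr]\to
\int(\Lambda^H(0)-c)^+\psi(H)\,\Pi(dH),
\]
and the integral is finite.
\end{Lemma}

\begin{proof}
In units of $x$, the clusters form a Poisson process of points $(u,C)$ with
intensity $\lambda x\,du\,\P\{\cC/x\in dC\}$. We have $\Lambda_x=\sum\xi(u,C)$,
where $\xi(u,C)$ is the service received during $[0,1]$ by $C$ started at $u$.
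Clearly,
\begin{equation}\label{xi}
\xi\le\min(\|C\|,\,p+p_0/x),\qquad\int\xi(u,C)\,du\le\|C\|,
\end{equation}
and $\xi=0$ unless $-\|C\|\le u\le1$.

Put $\eta=(c-\rho-(l-1)p)/2$. Choose $\chi\in(0,\min(1,\alpha-1))$, and then
$\delta\in(0,\eta)$ with $\chi\eta/\delta>l(\alpha-1)$. Call a point {\it large}
if $\|C\|>\delta$ and $-\|C\|\le u\le1$. Let $N$ be the number of large points and
$\Lambda^0$ the contribution of the other points.

By (a) and Karamata's theorem, the intensity of the large points divided by $R$
converges weakly to the corresponding restriction of $\lambda\,du\,\nu(dC)$, which
is finite. By \eqref{xi}, the integral of $\xi\I\{\xi>y\}$ against this intensity
is at most
\[
\lambda\E[\|\cC\|;\|\cC\|>yx]\sim\frac{\lambda\alpha}{\alpha-1}\,y^{1-\alpha}R .
\]
So the contribution $\xi$ of a large point is uniformly integrable as
$x\to\infty$.

The variable $\Lambda^0$ is compound Poisson with jumps at most $\delta$.
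Its mean is at most $\rho$ and tends to $\rho$. By \eqref{xi}, its variance is
\[
v\le\lambda x^{-1}\E[\|\cC\|^2;\|\cC\|\le\delta x]=O(x^{-\chi}).
\]
Bennett's inequality \cite{BLM} gives
$\P\{\Lambda^0>\rho+y\}\le(\mathrm ev/(\delta y))^{y/\delta}$ for $y>0$. Hence, for
large $x$,
\[
\E[(\Lambda_x-c)^+;N<l]\le\E(\Lambda^0-\rho-\eta)^+
=O(x^{-\chi\eta/\delta})=o(R^l).
\]
Next, $\E[\Lambda_x\mid N]\le\rho+O(N)$ and $N$ is Poisson with mean $O(R)$.
So $\E[\Lambda_x;N>l]=O(R^{l+1})$.

Given $N=l$, the large points are i.i.d., their law converges weakly, and they are
independent of the other points. The other points make up the whole input on the
event $\{N=0\}$, whose probability tends to one. By the ergodic theorem, their
rescaled graph therefore converges in probability to the line of slope $\rho$.
Also $\Lambda^0\to\rho$ in $L^2$.

Superposition is continuous when no two limiting components jump at the same time.
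Indeed, each point of a merged graph is obtained by adding heights of the
components over one time, and each point of each component occurs in such a sum.
Over any time, all limiting components but one have a single point, which
determines the limits of these sums.

Thus, given $N=l$, the pair $(G/x,\Lambda_x)$ converges in law to
$(H,\Lambda^H(0))$, where $H=H(u,C)$ and $\Lambda^H(0)=\rho+\sum_i\xi(u_i,C_i)$.
Moreover, $\Lambda_x$ is uniformly integrable. This gives the stated limit with the
integral restricted to $l$ large points. The restriction can be dropped: if some
point is not large, then almost everywhere
$\Lambda^H(0)\le\rho+(l-1)p+\delta<c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.cluster}]
By the assumption on $\cC^*$, the set where $\xi>(s-\rho)/l$ has positive
$du\,\nu(dC)$-measure. So for $\psi\equiv1$ the limit in Lemma \ref{lem.cluster} is
positive for some $c'>s$ in place of $c$, and hence for all admissible $c\le c'$.

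Fix $c\in(\rho+(l-1)p,s)$. By Lemma \ref{lem.cluster}, all conditions of Theorem
\ref{th.exact} hold, including the one for positivity, with $\gamma=l(\alpha-1)$.
Therefore
\[
\frac{\P\{V>x\}}{R^l}\to M^\gamma\int(\Lambda^H(0)-c)^+
\frac{|\{t:V^H(t)>M\}|}{\int(\Lambda^H(t)-c)^+dt}\,\Pi(dH)\in(0,\infty).
\]
The measure $\Pi$ is invariant under time shifts, and the denominator is positive
whenever the numerator is. By Fubini's theorem, the right side equals
$M^\gamma\Pi\{V^H(0)>M\}$. Dilating a set of profiles by $M$ multiplies its
$\Pi$-measure by $M^{-\gamma}$, and $V^{MH}(0)=MV^H(0)$. So the limit is
$\Pi\{V^H(0)>1\}$.
\end{proof}

\begin{Remark}
Let $s=2$ and $1<\rho<2$, and let each cluster be a single customer. Then $l=1$.
A customer of size $y$ arriving at time $-u$ makes $V^H(0)>1$ exactly when
$(\rho-1)u>1$ and $y>2+(2-\rho)u$. Integrating, we find
$\P\{V>x\}\sim\frac\lambda{2-\rho}\overline B_I(\frac{\rho}{\rho-1}x)$, which agrees
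with \cite[Theorem 2]{FK06}.
\end{Remark}

\section{Gaussian dependence: the tail index}\label{sec.gauss}

By Theorem \ref{th.main}, Theorem \ref{th.gauss} follows once we bound
$\Psi(c,x)$ from above for one $c<s$ and from below for one $c>s$.
Put $d=s-k$ and $b=\E\sigma_0$, so that $\rho=b/a$ and $\rho+d-1<s<\rho+d$.
Fix $\alpha'\in(1,\alpha)$. A quantity is {\it negligible} if it is $O(x^{-j})$ for
every $j$. Up to null sets, $\{\sigma_n>y\}=\{\zeta_n>z(y)\}$, where
$z(y)^2\sim2\alpha\log y$.

\sub{\ref{sec.gauss}.1. Counting big service times.}
The first lemma is a form of the quadratic-programming bound for Gaussian vectors;
compare \cite{HH}.

\begin{Lemma}\label{lem.groups}
For each $m$ there are $L$ and $y_0$ with the following property. Split any set of
$m$ integers, at its spacings larger than $L$, into groups $A_1,\dots,A_l$ of sizes
$m_1,\dots,m_l$. Then, for $y_1,\dots,y_l\ge y_0$,
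\[
\P\{\sigma_n>y_j\text{ for all }n\in A_j,\ j\le l\}
\le\prod_jy_j^{-\alpha'/q_{m_j}} .
\]
\end{Lemma}

\begin{proof}
Let $Z_j$ be the convex combination attaining $q(A_j)$. Put $z_j=z(y_j)$,
$Z=\sum z_jZ_j/q_{m_j}$ and $\Sigma=\sum z_j^2/q_{m_j}$. The event implies
$Z>\Sigma$. With $r_L=\sup_{n>L}|r(n)|$, the Cauchy--Schwarz inequality gives
\[
\operatorname{Var}Z\le\Sigma+r_L\Bigl(\sum z_j/q_{m_j}\Bigr)^2\le(1+mr_L)\Sigma .
\]
So the probability is at most $\exp(-\Sigma/(2+2mr_L))$. Take $L$ and $y_0$ large.
\end{proof}

\begin{Lemma}\label{lem.trunc}
Let $I$ consist of $n_I=O(x)$ consecutive integers. Let $N(y)$ be the number of
$n\in I$ with $\sigma_n>y$, and put $\vartheta=\beta/7$. For any $\chi>0$ and
$\eta\in(0,1/2)$, the following events have negligible probability:

{\rm(i)} $N(y)>x^\chi(1+xy^{-\alpha'})$, uniformly in $y\ge x^\vartheta$;

{\rm(ii)} $\bigl|\sum_{n\in I}\min(\sigma_n,x^{1-\eta})-bn_I\bigr|>\chi x$.
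\end{Lemma}

\begin{proof}
There are $O(x^l)$ subsets of $I$ with $m$ elements and $l$ groups.
Since $q_j\le1$, Lemma \ref{lem.groups} gives
$\E\binom{N(y)}m=O((1+xy^{-\alpha'})^m)$. Markov's inequality with large $m$ proves
(i).

For (ii), lower the truncation level to $x^\vartheta$. This changes the sum by at
most $\sum yN(y)$, taken over $y=2^ix^\vartheta\le x^{1-\eta}$, $i\ge0$. By (i) with
a small exponent $\chi$, the change is $o(x)$ outside an event of negligible
probability.

Let $f=\min(\varphi,x^\vartheta)$. Let $f_-(z)$ and $f_+(z)$ be the averages of $f$
over $[z-x^{-2\vartheta},z]$ and $[z,z+x^{-2\vartheta}]$. Then $f_-\le f\le f_+$,
both $f_\pm$ have Lipschitz constant at most $x^{3\vartheta}$, and
$\E f_\pm(\zeta_0)\to b$. As a function of independent standard normal variables,
$\sum_If_\pm(\zeta_n)$ has squared Lipschitz constant
\[
v\le x^{6\vartheta}\sum_{i,j\in I}|r(i-j)|=O(x^{2-\vartheta}).
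\]
By Gaussian concentration \cite{BLM}, it deviates from its mean by more than $u$
with probability at most $2\exp(-u^2/(2v))$. Taking $u=\chi x/2$ proves (ii).
\end{proof}

\sub{\ref{sec.gauss}.2. The upper bound.}
Fix $c\in(\rho+d-1,s)$. Choose $a'<a$ and a small $\eta>0$ such that
\[
b(1+3\eta)/a'<c-d+1,\qquad\alpha''\equiv\alpha'(1-2\eta)>1 .
\]
Let $\Omega$ be the event that $|t_n|\ge a'|n|-\eta x$ for all $n$. Interarrival
times are non-negative, so $\P\{\Omega^c\}$ is negligible by the Chernoff bound.
Given the arrivals, the mean of $X(t)$ is $\sum_{t_n\le t}\overline B(t-t_n)$. This
has finite second moment by Minkowski's inequality, because renewal counts do and
$\sum_j\overline B(j)<\infty$. By the Cauchy--Schwarz inequality,
$\E[\Lambda_x;\Omega^c]$ is negligible.

Let $N$ be the number of $n\in\mathbf Z$ with $\sigma_n>(x+|n|)^{1-2\eta}$, and let
$I$ be the set of integers in $[-2\eta x/a',\,(1+\eta)x/a']$. On $\Omega$, a
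customer $n\notin I$ contributes to $\Lambda_x$ only if $n<0$ and
$\sigma_n>a'|n|/2$. For large $x$, such a customer is counted in $N$. No customer
contributes more than one. Hence, on $\Omega$,
\[
\Lambda_x\le N+\frac1x\sum_{n\in I}\min(\sigma_n,x^{1-\eta}).
\]
By Lemma \ref{lem.trunc}(ii), up to a negligible term,
$\Psi(c,x)\le\E(N-d+1)^+\le\E\binom Nd$.

Apply Lemma \ref{lem.groups} with $y_j=(x+|n_j|)^{1-2\eta}$, where $n_j$ is the
element of $A_j$ nearest to zero. There are boundedly many groups with a given
$n_j$. Summing over $n_1,\dots,n_l$, we get
\[
\E\binom Nd=O\Bigl(\max_{m_1+\dots+m_l=d}\ \prod_jx^{1-\alpha''/q_{m_j}}\Bigr).
\]
As $\alpha''$ may be arbitrarily close to $\alpha$, we conclude that
$\Psi(c,x)\le x^{-\gamma+o(1)}$.

\sub{\ref{sec.gauss}.3. The lower bound.}
Fix $c\in(s,\rho+d)$ and a small $\eta>0$. Now let $N$ be the number of
$n\in[1,\eta x]$ with $\sigma_n>x$. With probability tending to one, and
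independently of the service times, all customers $n\le\eta x$ arrive by time
$2a\eta x$, and all customers $n\le(1-2\eta)x/a$ arrive by time $(1-\eta)x$.
Suppose also that $N\ge d$. Then, outside the event of Lemma \ref{lem.trunc}(ii)
with $\chi=\eta$ and $I=(\eta x,(1-2\eta)x/a]\cap\mathbf Z$,
\[
\Lambda_x\ge d(1-2a\eta)+\rho(1-2\eta)-b\eta-\eta>c+\eta .
\]
So $\Psi(c,x)\ge\frac\eta2\P\{N\ge d\}$ for large $x$, up to a negligible term.

Let $A$ have $d$ elements and $q(A)>0$, and let $Z$ be the convex combination
attaining $q(A)$. Minimality gives $\operatorname{Cov}(\zeta_n,Z)\ge q(A)$ for
$n\in A$. Hence $\zeta_n=h_nZ+Z_n'$ with $h_n\ge1$, where the $Z_n'$ are independent
of $Z$ and have variance at most one. For a constant $z_0=z_0(d)$, therefore,
\begin{equation}\label{orthant}
\P\{\sigma_n>x,\ n\in A\}\ge\tfrac12\P\{Z>z(x)+z_0\}=x^{-\alpha/q(A)+o(1)} .
\end{equation}
This is uniform over sets with $q(A)$ bounded away from zero.

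Take $m_1,\dots,m_l$ attaining $\gamma$, and sets $A_j$ of these sizes with
$q(A_j)$ close to $q_{m_j}$. The interval $[1,\eta x]$ contains at least a constant
times $x^l$ unions $A$ of translates of $A_1,\dots,A_l$ lying more than $L$ apart.
For each of them,
\[
q(A)\ge\min_{p_1+\dots+p_l=1}\sum_jp_j^2q(A_j)-r_L
=\Bigl(\sum_j\frac1{q(A_j)}\Bigr)^{-1}-r_L .
\]
Taking $L$ large and using \eqref{orthant}, we get
$\E\binom Nd\ge x^{-\gamma+o(1)}$.

By Lemma \ref{lem.trunc}(i), $\P\{N>2x^\chi\}$ is negligible for every $\chi>0$.
Since $N\le x$, we have $\E\binom Nd\le(2x^\chi)^d\,\P\{N\ge d\}$ up to a negligible
term. Hence $\Psi(c,x)\ge x^{-\gamma+o(1)}$, and Theorem \ref{th.gauss} follows.\qed

\section{Comments on the typical customer and on critical inputs}
\label{sec.comments}

Let the interarrival times be i.i.d.\ copies of $\tau>0$, with mean $a$, and
independent of the stationary sequence of service times. Let $W^+$ be the smallest
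workload just after a typical arrival. It is independent of the next interarrival
time $\tau$, and $W$ has the law of $(W^+-\tau)^+$. The Palm inversion formula
\cite{BB} gives $\P\{V>x\}=a^{-1}\E\min(\tau,(W^+-x)^+)$. Therefore, for $x\ge a$,
\[
\P\{\tau\le a\}\,\P\{V>x+a\}\le\P\{W>x\}
\le\frac a{\E\min(\tau,a)}\,\P\{V>x-a\}.
\]
So for such arrivals Corollaries \ref{cor.mom} and \ref{cor.merge}(i) and Theorem
\ref{th.gauss} hold for $W$ as well. For an arbitrary input with service times
bounded away from zero, \eqref{m.V} still bounds the tail of $W$ by a constant times
a shifted tail of $V$. In Theorem \ref{th.cluster}, $V$ is the wait seen by an
independent Poisson observer.

The fraction $\eps$ of a server cannot be removed from the upper bound in Theorem
\ref{th.main}. Let customers come in batches of $s$ with equal service times, each
batch arriving one time unit after the previous one has left. Then $X\le s$ and
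$\Psi(s,\cdot)\equiv0$, while $V$ may have an arbitrarily heavy tail.

When the order of $\Psi(c,\cdot)$ changes at $c=s$, our two bounds remain valid but
do not match. This is the case for the heavy-tailed $GI/GI/s$ queue with integer
load, where fluctuations on a longer time scale matter \cite{BM}. We do not
determine the tail for such critical inputs. Nor do we know whether the exponential
growth of $K$ in $s$ is necessary under FCFS.

\end{document}
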